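# Resonances and the scaling law of the time-dependent elliptical billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling law that Oliveira and Robnik found numerically for the average velocity in a breathing elliptical billiard. For the deterministic system at large speed $V_0$, we prove that the change of the actions in one period is $\sqrt{V_0}$ times a convergent series of centred jumps, one for each resonance. The proof covers all eccentricities and includes the separatrix. We then add a weak coarse-graining, whose own contribution to the diffusion vanishes in the limit, and prove convergence to a self-similar diffusion with an explicit matrix. This yields the scaling function and the exact exponents $\gamma=1$, $\beta=1/2$, $z=2$.

*Keywords:* elliptical billiard; Fermi acceleration; resonances; diffusion limit.

## 1. Introduction

Fermi [1949] suggested that cosmic rays gain their energy in repeated encounters with moving magnetic fields. Billiards with moving walls are the simplest mechanical models of this process. In one dimension, smooth periodic driving leaves invariant curves that bound the energy. In two dimensions the outcome depends on the frozen billiard. Loskutov *et al.* [2000] conjectured that chaos in the frozen billiard suffices for acceleration, and Gelfreich & Turaev [2008] constructed accelerating orbits from a horseshoe.

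The ellipse is integrable, yet Lenz *et al.* [2008, 2009] observed acceleration when it is driven. Oliveira & Robnik [2011] described the average velocity after $n$ collisions by a plateau, a crossover and a power law,
$$\overline V\propto V_0^{\gamma}\quad(n\ll n_x),\qquad \overline V\propto n^{\beta}\quad(n\gg n_x),\qquad n_x\propto V_0^{z}.\tag{1}$$
They postulated a homogeneous scaling function and measured $\gamma\approx1$, $\beta\approx1/2$, $z\approx2$. To our knowledge, this law has not been derived.

The closest theory is that of Itin & Neishtadt [2003], who identified scattering on resonances and capture into resonances in slowly deforming and rotating ellipses, by perturbation theory and simulation. For rectangles, they argued heuristically that jumps in different directions add up to an unbounded diffusion [Itin & Neishtadt, 2012]. This is the mechanism used below. Dettmann *et al.* [2018] proved that unbounded orbits exist after a quartic deformation of the ellipse. They also showed that the Melnikov function of the pure ellipse has no zeros while the eccentricity changes.

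For smooth systems, passage through resonances goes back to Arnold [1965]. The jump formula and the law of the crossing phase are due to Neishtadt; see the survey [Neishtadt, 2014]. Separatrices are treated by Neishtadt & Okunev [2021], and Dolgopyat [2012] obtained a Markov limit with drift and jumps. These results do not give the statistics of the billiard.

In this paper we show that the drift of the rotation number has a fixed sign, up to telescoping terms. This lets us sum all the resonances crossed in one period of the deterministic billiard (Theorem 1). We then obtain (1), with its full scaling function, in a vanishing-noise limit (Theorem 2). Regularizing adiabatic problems by vanishing noise follows Brin & Freidlin [2000]. We do not prove the long-time law without this regularization.

Section 2 contains the map, the results and their proofs. Section 3 discusses their scope.

## 2. The model and the map

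The wall is $x^2/a^2+y^2/b^2=1$, where $a(t)>b(t)>0$ are smooth, even and $2\pi$-periodic. Put
$$f=\sqrt{a^2-b^2},\qquad e=f/a,\qquad g=\dot e/e,$$
and assume $|g|\asymp|\sin t|$. After a shift of time, this includes the driving $a=A_0+C_0\sin t$, $b=B_0+C_0\sin t$ of Oliveira and Robnik, for all $A_0>B_0>C_0>0$. The letters $c,C$ denote positive constants.

Let $\mathbf v$ be the velocity and $\mathbf u=\mathbf v-(x\dot a/a,\;y\dot b/b)$. An elastic collision reflects $\mathbf u$ specularly. Between collisions, $\dot u_x=-u_x\dot a/a-x\ddot a/a$, and similarly for $u_y$. Hence $1+|\mathbf u|$ changes by a bounded factor per period. The flow is defined almost everywhere and preserves the Liouville measure $dx\,dy\,d\mathbf u$.

With $\varepsilon=1/V_0$ and $L=xu_y-yu_x$, define
$$U=\varepsilon|\mathbf u|,\qquad P=fU,\qquad W=\varepsilon^2(f^2u_y^2-L^2),\qquad m=W/P^2.\tag{2}$$
These are integrals of the frozen billiard, so collisions do not change them. We have $m_0\le m\le1$, where $m_0=1-e^{-2}$. The values $m=m_0,0,1$ correspond to grazing motion, the separatrix and the minor axis.

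We recall the classical solution of the frozen billiard (see [Chang & Friedberg, 1988; Itin & Neishtadt, 2003]). We use Jacobi functions of modulus $k$, with complementary modulus $k'$, complete integral $K$, nome $q$ and zeta function $Z$. Let $Y=y/b$ at a collision.

| type | $k^2$ | $h\in(0,K)$ | $Y^2$ |
|---|---|---|---|
| rotators, $m<0$ | $1/(1-m)$ | $k\operatorname{cd}h=e$ | $\operatorname{cn}^2w$ |
| librators, $m>0$ | $1-m$ | $\operatorname{cd}h=e$ | $\operatorname{dn}^2w$ |

The frozen map is $w\mapsto w+2h$. Thus the phase $\phi=w/2K \pmod 1$ advances by $\rho=h/K\in(0,1)$. Angle brackets denote averages over $\phi$. Write $s_h,c_h,d_h$ for $\operatorname{sn}h,\operatorname{cn}h,\operatorname{dn}h$. The chord from $w-h$ to $w+h$ has length
$$\ell=\frac{2a}{s_h}\Big(1-\frac{c_h^2}{B(w)}\Big),\qquad B(w)=c_h^2+s_h^2\operatorname{dn}^2w.\tag{3}$$
The actions, in units of $V_0$, are
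$$I_1=P\int_{m_0}^{\min(m,0)}\sqrt{\frac{\zeta-m}{\zeta(1-\zeta)}}\,d\zeta,\qquad I_2=P\int_{\max(m,0)}^{1}\sqrt{\frac{\zeta-m}{\zeta(1-\zeta)}}\,d\zeta.\tag{4}$$
They range over $Q=(0,\infty)^2$, with $|I|:=I_1+I_2\asymp U$, and satisfy
$$\partial_mI_1=-\rho\,\partial_mI_2,\qquad I_1+\rho I_2=U\langle\ell\rangle.\tag{5}$$
Suitably normalized, the Liouville measure projects onto $dI$. Under it, collisions occur with intensity
$$\frac{U}{\varepsilon\langle\ell\rangle}\,dI\,d\phi\,dt.\tag{6}$$
This also holds for the moving wall, since the normal component of $\mathbf u$ is the relative normal velocity.

We now compute the driven map for $I$ in a compact subset of $Q$. Differentiating (2) gives
$$\dot W=2\varepsilon^2g\frac{f^2}{b^2}\big[(a^2-x^2)u_y^2+y^2u_x^2\big]+O(\varepsilon),\qquad \frac{\dot P}{P}=g\Big(1+\frac{f^2u_y^2}{b^2|\mathbf u|^2}\Big)+O(\varepsilon).\tag{7}$$
On a frozen chord, the last parenthesis equals $\Lambda/\ell$, where $\Lambda=2a\sqrt{1-m/m_0}$. If the endpoints have eccentric anomalies $\theta\pm\vartheta$, then $\ell\Lambda=4a^2\sin^2\vartheta$. The square bracket in (7) equals $a^2u_y^2-L\,d(xy)/dt$, so its integral along the chord is
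$$|\mathbf u|^2b^2\Lambda\,(\cos^2\theta-\cos^2\vartheta\cos2\theta)=\tfrac12|\mathbf u|^2b^2\Lambda\,(Y_j^2+Y_{j+1}^2).$$
Put $\delta=\varepsilon g\Lambda/U$. Up to $O(\varepsilon^2)$, the increments from collision $j$ to collision $j+1$ are
$$\Delta\ln P=\delta,\quad \Delta\ln e=\frac{\delta\ell}{\Lambda},\quad \Delta W=\delta P^2(Y_j^2+Y_{j+1}^2),\quad \Delta m=\delta(Y_j^2+Y_{j+1}^2-2m).\tag{8}$$
The new position and direction differ from the frozen ones by $O(\varepsilon|g|+\varepsilon^2)$.

### 2.1. Resonances

Write $\simeq$ for equality up to a telescoping term $T(\phi+\rho)-T(\phi)$. The addition formula for $Z$ reads
$$\frac1{B(w)}=H-\frac{s_h}{2c_hd_h}\big[Z(w+h)-Z(w-h)\big],\qquad H=1+\frac{s_hZ(h)}{c_hd_h}.\tag{9}$$
Hence $1/B\simeq H$ and $\ell\simeq\langle\ell\rangle$. Since $|Z|\le1$ and $c_h\le d_h$, any $n$ consecutive frozen chords have total length $n\langle\ell\rangle+O(1)$, uniformly.

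Set $\psi=Y^2-\langle Y^2\rangle$, $\Omega=-2\partial_mI_2/P>0$ and $\mathbf d=gf\Lambda\Omega\,(\rho,-1)$.

**Lemma 1.** *To first order in $\varepsilon$, we have $\Delta I\simeq\varepsilon\mathbf d\,\psi(\phi)$ and $\Delta\rho\simeq\varepsilon G(\phi)$, where*
$$G=\frac{g\Lambda}{Uk'^2K}\times\begin{cases}\dfrac{c_hd_h}{s_h^3}\,\dfrac{(HB(w)-1)^2}{HB(w)},&m<0,\\[3mm] -Z(h)\operatorname{cn}^2w-\dfrac{c_hd_h\langle\ell\rangle}{s_h\Lambda},&m>0.\end{cases}\tag{10}$$
*In particular, $G$ does not change sign as $\phi$ varies.*

*Proof.* By (8), $\Delta m\simeq2\delta(Y^2-m)$. The substitution $\zeta=Y^2$ in (4) gives $I_2=P\Omega(\langle Y^2\rangle-m)$, so $\Delta I_2\simeq-\delta P\Omega\psi$. The motion of the endpoint $m_0$ contributes $-\delta U\ell$ to $\Delta I_1$. By (5),
$$\Delta I_1+\rho\,\Delta I_2=\delta U(\langle\ell\rangle-\ell)\simeq0.$$
This proves the first formula.

Next, $1-\rho=(K-h)/K$, and $\operatorname{sn}(K-h)$ equals $e/k$ for rotators and $e$ for librators. Differentiating the incomplete elliptic integral gives
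$$k'^2K\,d\rho=Z(h)\,d\ln k-\frac{c_hd_h}{s_h}\,d\ln\operatorname{sn}(K-h).$$
For librators, $\Delta\ln k\simeq-\delta\operatorname{cn}^2w$, and (10) follows. For rotators, $\Delta\ln k\simeq\delta\operatorname{dn}^2w$ and $\Lambda=2as_h$, so
$$k'^2K\,\Delta\rho\simeq\delta\,\frac{c_hd_h}{s_h}\Big(H\operatorname{dn}^2w-\frac{1-c_h^2H}{s_h^2}\Big)=\delta\,\frac{c_hd_h}{s_h^3}(HB-1).$$
Adding $1/(HB)-1\simeq0$ to the last factor completes the square. ∎

The proof also shows that $\partial_m\rho\ne0$. We record three further facts.

First, for rotators $HB-1$ has exactly two zeros $\pm\phi_*$, both simple. If $\rho=1/2$, then (9) gives $1/B(w)+1/B(w+K)=2H$, whence $\phi_*=1/4$. We call this resonance, which consists of orbits of period four, *marginal*. In every other case with $g\neq0$, $G$ cannot vanish at three consecutive points of an orbit.

Second, near the separatrix we have $k'^2\asymp|m|$, $K\asymp\ln(1/|m|)$, $K-h\asymp1$, $c_h\asymp d_h\asymp k'$ and $Z(h)\asymp1/K$. Within $CK$ steps every frozen orbit visits $|w|\le K-h$ modulo $2K$, and there
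$$|G|\ge\frac{c|g|}{U|m|K^2}.\tag{11}$$

Third, the Fourier coefficients of $\psi$ for librators are
$$\hat\psi_{\pm n}=\frac{\pi^2}{K^2}\frac{nq^n}{1-q^{2n}}\ne0\qquad(n\ge1).\tag{12}$$
For rotators they are divided by $k^2$.

At fixed $I$, Lemma 1 gives $d\rho/dt=U\langle G\rangle/\langle\ell\rangle$. The separatrix, $e=I_2/|I|$, is met at most once in each half-period. A resonance $i$ is therefore specified by a half-period, a type and a reduced fraction $\rho=p/N$. If it occurs inside that half-period, it does so at a unique time $t_i(I)$.

At that time, let $G_N$ and $\psi_N$ be the averages of $G$ and $\psi$ over the shifts by multiples of $1/N$. Define the jump
$$\xi_i(\phi)=\mathbf d\int_{-\infty}^{\infty}\psi_N(\varphi(s))\,ds,\qquad \varphi''=G_N(\varphi),\quad\varphi(0)=\phi,\quad\varphi'(0)=0.\tag{13}$$
With the probability measure $\pi_i(d\phi)=G_N\,d\phi/\langle G\rangle$, put
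$$D(I)=\frac12\sum_i\int\xi_i\otimes\xi_i\,d\pi_i.\tag{14}$$

**Lemma 2.** *Each $\xi_i$ is nonzero, centred and square integrable for $\pi_i$. For nonmarginal resonances and $|I|=1$,*
$$\sup|\xi_i|\le C|g|^{1/2}k^2N^{-8}.\tag{15}$$
*The matrix $D$ is continuous, positive definite and homogeneous of degree one on $Q$, and $|D|\le C\min(I_1,I_2)$.*

*Proof.* Suppose $G\ge0$; the other sign is symmetric. The variable $v=\int_0^\phi G_N/\langle G\rangle$ is uniform under $\pi_i$, and
$$\xi_i=\mathbf d\sqrt{2\langle G\rangle}\int_v^\infty\frac{\psi_N}{G_N}(v')\,\frac{dv'}{\sqrt{v'-v}}.$$
As a function of $v$, the quotient $\psi_N/G_N$ is periodic and integrable, with mean zero. It is nonzero by (12). The convolution multiplies its Fourier modes by nonzero numbers, so $\xi_i$ is centred and nonzero. In the marginal case $G_N$ has a double zero. The quotient is then $O(|v-v_*|^{-2/3})$, so $\xi_i=O(|v-v_*|^{-1/6})$, which is square integrable.

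In the other cases, van der Corput's second derivative test gives
$$|\xi_i|\le C|\mathbf d|\,(\min|G_N|)^{-1/2}\sum_{l\ge1}\hat\psi_{lN}.$$
Away from $m=m_0,0,1$, we have $\min|G_N|\ge c|g|$, because for rotators we average over $N\ge3$ equally spaced points. This gives (15) there. The three limits are as follows.

- Near the minor axis, $|G|\ge c|g|$ and $q\asymp k^2$.
- Near the separatrix, (11) supplies a factor $|m|^{1/2}$, which absorbs all powers of $K$.
- Near grazing, $HB-1=s_h^2H(\operatorname{dn}^2w-\text{const})$. Hence $\min|G_N|\ge c|g|s_h^2$, while $|\mathbf d|\le C|g|s_h$.

At most $4N$ resonances have denominator $N$, so (14) converges uniformly on $|I|=1$. Each term is continuous, since it is $O(|g(t_i)|)$ and so vanishes when $t_i$ reaches the end of a half-period. Homogeneity follows from $G\propto1/U$. Different fractions give different directions $(\rho,-1)$, so $D$ is positive definite.

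Finally, if $I_2$ is small then $k^2\asymp I_2$. If $I_1$ is small then $\rho\asymp\Lambda\asymp I_1^{1/3}$, and $N\ge1/\rho$. In both cases (15) gives the bound on $D$. ∎

### 2.2. Scaling results

We assume that $I(0)$ has a fixed bounded density with compact support in $Q$, and that the state is Liouville distributed given $I(0)$. Resonances are evaluated at $I(0)$. Let $\phi_i$, taken modulo $1/N$, be the phase at the first collision after time $t_i-\varepsilon^{1/4}$ at which $\rho$ has passed $p/N$. Set $\phi_i=0$ if there is none.

**Theorem 1.** *For the deterministic billiard, as $\varepsilon\to0$:*

*(a) $\varepsilon^{-1/2}\sup_{0\le t\le2\pi}|I(t)-I(0)|$ is bounded in $L^{11/5}$;*

*(b) for fixed $0\le t'<t''\le2\pi$,*
$$\frac{I(t'')-I(t')}{\sqrt\varepsilon}-\sum_{t'<t_i<t''}\xi_i(\phi_i)\longrightarrow0\quad\text{in probability};$$

*(c) in the limit law of $(I(0),\phi_i)$, the phase has conditional law $\pi_i$ wherever resonance $i$ occurs.*

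*The same holds for any other initial time.*

The observable of Oliveira and Robnik is $\overline V(n)=(n+1)^{-1}\sum_{j\le n}V_j$, which they then average over a finite ensemble. Define, at fixed $I$,
$$\mathcal N(I)=\int_0^{2\pi}\frac{U}{\langle\ell\rangle}\,dt,\qquad \mathcal S(I)=\int_0^{2\pi}\frac{U^2}{\langle\ell\rangle}\,dt.\tag{16}$$
If $I$ varies by $o(1)$ during a period, that period contains $(\mathcal N+o(1))/\varepsilon$ collisions, whose speeds add up to $(\mathcal S+o(1))/\varepsilon^2$. To see this, compare blocks of a large fixed number of flights with the frozen billiard and use the remark after (9). By (5), $\langle\ell\rangle$ is continuous across the separatrix.

By (a) and invariance of the Liouville measure, $I$ varies by $o(1)$ in probability over $o(\varepsilon^{-1/2})$ periods. So the deterministic billiard has the plateau $\overline V\sim V_0\,\mathcal S/\mathcal N$ for $V_0\ll n\ll V_0^{3/2}$.

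To reach $n\asymp V_0^2$, we use a coarse-graining of Ulam's type. Fix an integer $M$ and a number $\sigma>0$. For each period, place on the $I$-plane a square grid of mesh $\sigma\sqrt\varepsilon$, with an independent uniform offset. At the instants $2\pi l/M$, $0\le l\le M$, of that period, replace the state by a Liouville-random state whose actions lie in the same cell. The motion is exact during the intervals between these instants, each of which contains of order $V_0/M$ collisions.

Let $X_t$ be the diffusion on $Q$ with generator $\operatorname{div}(D\nabla)$, defined by the closure of its Dirichlet form on $C_c^\infty(Q)$ [Fukushima *et al.*, 2011]. Start it from the law of $I(0)$ and put
$$\mathcal V(s)=\frac1s\int_0^{T_s}\mathcal S(X_t)\,dt,\qquad\text{where}\quad\int_0^{T_s}\mathcal N(X_t)\,dt=s.\tag{17}$$

**Theorem 2.** *For the coarse-grained billiard and every $s>0$,*
$$\lim_{\sigma\to0}\ \limsup_{M\to\infty}\ \limsup_{V_0\to\infty}\ \operatorname{dist}\Big(\frac{\overline V(\lfloor sV_0^2\rfloor)}{V_0},\ \mathcal V(s)\Big)=0,$$
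*where $\operatorname{dist}$ is the Prokhorov distance between laws. The mean $F(s)=\mathbb E\mathcal V(s)$ is finite, and the scaling form $V_0F(n/V_0^2)$ has the following properties.*

1. *As $s\to0$, $F(s)\to F_0=\mathbb E[(\mathcal S/\mathcal N)(X_0)]>0$. Thus $\gamma=1$.*
2. *As $s\to\infty$, $\mathcal V(s)/\sqrt s$ converges in law to a positive variable, and $F(s)\sim F_\infty\sqrt s$. Neither the limit law nor $F_\infty>0$ depends on the initial ensemble. Thus $\beta=1/2$.*
3. *The two asymptotes meet at $n_x=(F_0/F_\infty)^2V_0^2$. Thus $z=2$.*

### 2.3. One period of the deterministic motion

We prove Theorem 1. We may stop an orbit when $I$ leaves a compact neighbourhood of the initial support, because such an orbit has already moved by $c$ and cannot move by more than $C$. The law of the state is always bounded by a multiple of the Liouville measure, so (6) bounds expected numbers of collisions. We treat a half-period with $g>0$; the other is symmetric.

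**Step 1: turning points and the separatrix.** By (4), $|\partial_mI|\le C\ln(2+1/|m|)$. While $|g|\le\varepsilon^{0.3}$, the quantities $P,W,e$ change by $O(\varepsilon^{0.6})$. Hence $I$ changes by $o(\sqrt\varepsilon)$.

Now let $|g|\ge\varepsilon^{0.3}$ and $|W|\le C\varepsilon^{0.6}$. Motion along the major axis is invariant also under driving, and its frozen linearization is $Y_{j+1}+Y_{j-1}=(2-4a^2/b^2)Y_j$. Therefore
$$|Y_{j+1}|+|Y_{j-1}|\ge(2+c)|Y_j|$$
whenever the three values are below a small constant $c_1$. A run of $C\ln(1/\varepsilon)$ such collisions, with $C$ large, has $|Y|\le\varepsilon^3$ at its middle. By (6), the probability of any collision with $|Y|\le\varepsilon^3$ is $O(\varepsilon^2)$, which is negligible in (a).

Outside this event, (8) shows that every $C\ln(1/\varepsilon)$ consecutive collisions raise $W$ by at least $c\varepsilon g$. Thus $\sum\delta\le C\varepsilon^{0.6}\ln(1/\varepsilon)$ in this zone, and $I$ again changes by $o(\sqrt\varepsilon)$.

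**Step 2: dyadic pieces.** By (7), $\dot W\ge-C\varepsilon$. The rest of the orbit therefore splits into pieces on which $|g|\asymp\tau$ and $|W|\asymp r$, with dyadic $\tau\ge\varepsilon^{0.3}$ and $r\ge\varepsilon^{0.6}$. Each pair $(\tau,r)$ occurs a bounded number of times. On a piece, $\lesssim$ and $O_*$ allow a constant times a fixed power of $\ln(2+1/r)$. Put
$$\mu=\varepsilon\tau/r,\qquad\mu_1=\mu+\varepsilon/\tau=O(\varepsilon^{0.4}).$$

The amplitude $\operatorname{am}w$ and $k^2$ are smooth functions of the state up to the separatrix. Hence a derivative with respect to the state costs a factor $\lesssim1/r$ in the formulas above, and a derivative in $\phi$ costs a factor $\lesssim1$. The telescoping terms in Lemma 1 are explicit multiples of $Y^2$ and $Z$. Taylor's formula gives
$$\Delta\phi=\rho+O_*(\mu),\quad \Delta\rho=\varepsilon G+\Delta T+O_*(\mu\mu_1),\quad \Delta I=\varepsilon\mathbf d\psi+r\Delta T'+O_*(r\mu\mu_1),\tag{18}$$
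with $T,T'=O_*(\mu)$.

A piece has at most $C\tau/\varepsilon$ steps. It also has $\lesssim1/\mu$ steps: for small $r$ this follows from (11), (18) and $0<\rho<1$, and otherwise from the first bound. The errors in the last two formulas of (18) thus sum to $O_*(\mu)$ and $O_*(\varepsilon\tau)$. Consequently
$$\omega_j=\rho_0+\varepsilon\sum_{l<j}G_l$$
is monotone, $\omega_j=\rho_j+O_*(\mu)$, and $\phi_{j+1}-\phi_j=\omega_j+O_*(\mu)$. In Steps 2–4, subscripts $j,l$ count collisions within the piece.

**Step 3: time spent near a resonance.** For rotators, let $\mathcal R\mu^{-1/2}$ be the number of steps with $|\omega_j-1/2|\le\sqrt\mu$. For librators, let $\mathcal R=0$. We claim that every interval $J$ of length $\sqrt\mu$ satisfies
$$\#\{j:\omega_j\in J\}\lesssim(1+\mathcal R)\mu^{-1/2}.\tag{19}$$
Outside a small fixed neighbourhood of the marginal resonance, this follows from the first two facts after Lemma 1.

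Inside that neighbourhood, $r\asymp1$ and $\varepsilon G\asymp\mu\operatorname{dist}(\phi,\pm\phi_*)^2$. Take a block of $c\mu^{-1/2}$ steps that starts with $|\omega-1/2|\ge\sqrt\mu$. On it, $\omega-1/2$ is constant within a factor of two, and $\phi_*$ changes by $o(1)$. So $\phi$ moves modulo $1/2$, in comparable small steps, over a distance bounded below. Hence $\omega$ gains at least $c\sqrt\mu$, which proves (19).

Next we show that
$$\mathbb P(\mathcal R>A)\le CA^{-9/4}.\tag{20}$$
We may assume that $A$ is large and $A\le C\mu^{-1/2}$. If $\mathcal R>A$, the stay contains about $A^{3/4}$ blocks of $A^{1/4}\mu^{-1/2}$ steps. On at least half of them, $\omega$ rises by at most $C\sqrt\mu A^{-3/4}$.

On such a block, $\phi_*=1/4+O(\sqrt\mu)$, so the mean square distance of $\phi$ from $1/4$ modulo $1/2$ is at most $C/A$. Also, $\phi$ stays within $CA^{-1/2}$ of an arithmetic progression whose step modulo $1/2$ is $\omega-1/2$. This progression must then have total length at most $CA^{-1/2}$. Throughout the block,
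$$\operatorname{dist}(\phi,\tfrac14+\tfrac12\mathbb Z)\le CA^{-1/2},\qquad|\rho-\tfrac12|\le C\sqrt\mu\,A^{-3/4}.$$
The orbit makes at least $cA\mu^{-1/2}$ such collisions. By (6) and $\partial_m\rho\neq0$, their expected number is at most $C(\tau/\varepsilon)\sqrt\mu A^{-5/4}\le C\mu^{-1/2}A^{-5/4}$. Markov's inequality gives (20).

**Step 4: oscillatory sums.** We use the Kusmin–Landau argument. For $n\ge1$, put $E_j=\exp(2\pi\mathrm in\phi_j)$. Consider a run on which $n\omega_j$ lies between two consecutive integers, at distance at least $\eta$ from both. There
$$E_j=\frac{E_{j+1}-E_j}{\exp(2\pi\mathrm in\omega_j)-1}+O_*(n\mu/\eta).$$
Since $\omega_j$ is monotone, the reciprocal of the denominator has supremum and total variation $O(1/\eta)$. Summation by parts gives
$$\Big|\sum_{\rm run}E_j\Big|\lesssim n/\eta.\tag{21}$$
Take $\eta=\sqrt\mu$. There are $O(n)$ runs, and (19) controls the $O(n)$ gaps between them. Every sum of consecutive $E_j$ is therefore $\lesssim n^2(1+\mathcal R)\mu^{-1/2}$.

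By (12), the amplitude $\varepsilon\mathbf d\hat\psi_n$ has supremum and total variation $\lesssim\varepsilon\tau n^{-8}$ on the piece. Harmonic $n$ thus changes $I$ by
$$\lesssim n^{-6}(1+\mathcal R)\sqrt{\varepsilon\tau r}.\tag{22}$$
Summing over $n$ and over the dyadic $\tau,r$, and using (20) with $11/5<9/4$, proves (a).

**Step 5: the jumps.** By (22), the pieces with $\min(\tau,r)<r_0$ contribute an arbitrarily small amount to $\Delta I/\sqrt\varepsilon$ when $r_0$ is small. From the other pieces, remove the layers $|\omega-p/N|\le A\sqrt\varepsilon$ with $N\le N_0$. For almost every $I(0)$, none of these resonances occurs at $t'$, at $t''$ or at the end of a piece.

There remain $O(N_0^2)$ runs. On them, the harmonics $n>N_0$ contribute $O(N_0^{-3})$ in $L^2$, by (22). The others contribute at most $C(N_0)/A$, by (21). The constants depend on $r_0$.

In a layer, use $s=j\sqrt\varepsilon$, $\varphi=\phi_j-jp/N$ and $\varpi=(\rho-p/N)/\sqrt\varepsilon$. Grouped in blocks of $N$ steps, (18) is a consistent Euler scheme for
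$$\varphi'=\varpi,\qquad\varpi'=G_N(\varphi),\qquad(I/\sqrt\varepsilon)'=\mathbf d\,\psi_N(\varphi).\tag{23}$$
It converges on bounded intervals of $s$. In the marginal case, a crossing phase near the zero of $G_N$ forces a long stay, so by (20) the limit laws of $\phi_i$ give that zero no mass. The contribution of the layer therefore tends to $\xi_i(\phi_i)$ as $\varepsilon\to0$ and then $A\to\infty$.

Now let $N_0\to\infty$ and then $r_0\to0$. With (15), this proves (b). By symmetry of (13), half of each jump has accrued at the crossing.

**Step 6: the phases.** Let $S$ be a square of side comparable to $\sqrt\varepsilon$, and let $\Gamma$ be a closed arc modulo $1/N$ on which $G_N\neq0$. The flow (23) preserves $dI\,d\varpi\,d\varphi$. The tube that it sweeps for $0\le s\le1$ from $S\times\{\varpi=0\}\times\Gamma$ has volume $|S|\,|\langle G\rangle|\,\pi_i(\Gamma)$.

An orbit that crosses in $S\times\Gamma$ makes $(1+o(1))\varepsilon^{-1/2}$ collisions in an $o(1)$-neighbourhood of the rescaled tube. In these coordinates, the intensity (6) is $dI\,d\varpi\,d\phi/(\sqrt\varepsilon|\langle G\rangle|)$. Hence
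$$\operatorname{Liouville}\{\text{orbits crossing in }S\times\Gamma\}\le(1+o(1))\,|S|\,\pi_i(\Gamma),\tag{24}$$
locally uniformly in $I$.

Tile a fixed small square in $Q$ by such squares. By (a), the two sides of (24) have asymptotically the same total mass, so equality holds in the limit. This proves (c). ∎

### 2.4. The limiting diffusion and the critical exponents

We now prove the statements of Theorem 2 about $\mathcal V$. The tool is a time change of Lamperti type.

Put $\theta=I_1/|I|$ and $R=|I|\exp\Psi(\theta)$, where
$$\Psi'=-\frac{\nabla\ln|I|\cdot D\nabla\theta}{\nabla\theta\cdot D\nabla\theta}.$$
Along a direction $(\rho,-1)$, we have $|d\ln|I|/d\theta|\le1/\rho\le C\theta^{-1/3}$. By (14), $-\Psi'$ is a weighted mean of these slopes. Hence $\Psi$ is bounded and $R\asymp|I|$.

By construction and homogeneity,
$$\nabla R\cdot D\nabla\theta=0,\qquad\nabla R\cdot D\nabla R=R\,\alpha(\theta),\qquad\nabla\theta\cdot D\nabla\theta=\kappa(\theta)/R.$$
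By Lemma 2, $\alpha$ and $\kappa$ are positive and continuous, with $\alpha\le C$ and $\kappa\le C\theta(1-\theta)$. Also $dI=R\,dR\,\varrho\,d\theta$, where $\varrho=\exp(-2\Psi)$.

In the clock $d\tilde t=\alpha\,dt/R$, the Dirichlet form is a product, with generator
$$\partial_RR^2\partial_R+(\alpha\varrho)^{-1}\partial_\theta\,\kappa\varrho\,\partial_\theta.\tag{25}$$
So $R$ and $\theta$ evolve independently, and $\ln R$ is a Brownian motion with variance $2\tilde t$ and unit drift. The scale function $\int d\theta/(\kappa\varrho)$ diverges at both ends, and the speed measure $\alpha\varrho\,d\theta$ is finite. Thus $\theta$ is positive recurrent and never reaches $0$ or $1$. Since $t=\int(R/\alpha)\,d\tilde t\to\infty$, the process $X$ stays in a compact subset of $Q$ on each bounded time interval.

The collision count in (17) is $\int R^2\lambda(\theta)\,d\tilde t$, where $\lambda=\mathcal N/(R\alpha)\ge c$. The stationary mean of $\lambda$ is finite, because $\ell\ge c\Lambda$ gives $\mathcal N\le CR\theta^{-1/3}$. Moreover $\mathcal S/\mathcal N\asymp R$.

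In the clock $\int R^2d\tilde t$, the process $R$ has generator $\partial_R^2+(2/R)\partial_R$. It is the modulus of a three-dimensional Brownian motion. Bounding $\mathcal V(s)$ by a multiple of the maximum of this modulus up to time $s/c$, we get
$$\mathbb E\mathcal V(s)^2\le C(1+s).\tag{26}$$
Statement 1 follows from (26) and continuity of the paths.

By homogeneity, $\mathcal V(s)/\sqrt s$ is distributed as $\mathcal V(1)$ with $R_0$ replaced by $R_0/\sqrt s$. Couple $\theta$ with a stationary copy. The two agree after a finite time, and what precedes that time contributes $o(1)$ to both integrals in (17) as $s\to\infty$. We may therefore take $\theta$ stationary.

After $R$ first reaches a small level $\eta$, the law of the process depends neither on $s$ nor on the initial ensemble. The earlier part contributes $O(\eta^2)$ in mean to both integrals, by independence and the mean exit time of Brownian motion from a ball. Letting $\eta\to0$ shows that the laws of $\mathcal V(s)/\sqrt s$ are Cauchy and have a common limit. The limit is positive, because with probability $1-O(\eta^2)$ at least half of the collisions occur after level $\eta$ is reached. By (26), the means converge too. This proves statement 2, and statement 3 follows.

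### 2.5. Convergence to the scaling function

Let $\nu_I^{\varepsilon,M}$ be the law of $\xi=(I(2\pi)-I)/\sqrt\varepsilon$ for one coarse-grained period started at $I$. We compare it with the law $\nu_I$ of
$$\sigma\Big(\eta'-\eta+\sum_i\big\lfloor\eta_i+\xi_i(\phi_i)/\sigma\big\rfloor\Big).\tag{27}$$
Here all variables are independent, $\phi_i$ has law $\pi_i$, the $\eta$'s are uniform in the unit square, and integer parts are taken componentwise.

For a fixed vector $\xi$, the variable $\sigma\lfloor\eta+\xi/\sigma\rfloor$ has mean $\xi$ and variance at most $C\sigma|\xi|$. By Lemma 2, $\nu_I$ is centred with covariance $2D_\sigma(I)$, where $D_\sigma=D+O(\sigma)$ uniformly on compact sets.

**Lemma 3.** *For compact $\mathcal K\subset Q$, the quadratic Wasserstein distance satisfies*
$$\lim_{M\to\infty}\limsup_{\varepsilon\to0}\int_{\mathcal K}\mathcal W_2(\nu_I^{\varepsilon,M},\nu_I)^2\,dI=0.$$

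*Proof.* The terms $\eta,\eta'$ are the positions in the first and last cells, so it suffices to study the changes of cell. Choose a finite set $\mathcal F$ of resonances, including the marginal ones, such that $\sum_{i\notin\mathcal F}\sup|\xi_i|\le\varsigma<\sigma$ on $\mathcal K$. Let $\varsigma_l$ be the part of this sum that belongs to the $l$-th time subinterval. For almost every $I$ and large $M$, the members of $\mathcal F$ that occur lie inside distinct subintervals. For these subintervals, $\varsigma_l\to0$ as $M\to\infty$.

Coarse-graining preserves the Liouville measure. For fixed $M$, Theorem 1 therefore applies to each subinterval. Part (b) holds conditionally on the starting cell, apart from cells that are visited with probability $o(1)$.

Consider first a subinterval without a member of $\mathcal F$. In the limit $\varepsilon\to0$, the cell changes with conditional probability at most $C\varsigma_l/\sigma$, and only to a neighbouring cell. The total contribution of these subintervals to $\xi$ has mean square $O(\sigma\varsigma)$. The same is true of the terms $i\notin\mathcal F$ in (27).

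Now consider a subinterval containing $i\in\mathcal F$. Let $I_-$ be the value of the actions at the crossing, minus $\sqrt\varepsilon\,\xi_i(\phi_i)/2$. By Step 5, the initial and final actions lie within $(\varsigma_l+o(1))\sqrt\varepsilon$ of $I_-$ and $I_-+\sqrt\varepsilon\,\xi_i(\phi_i)$, respectively. The shear defining $I_-$ preserves the product bound (24).

Every limit law of the rescaled $I_-$ and $\phi_i$ is thus bounded by $\sigma^{-2}\mathrm{Leb}\otimes\pi_i$, and is carried by the $\varsigma_l$-neighbourhood of the cell. Since it has mass one, it is within $C\varsigma_l/\sigma$, in total variation, of the uniform law on the cell times $\pi_i$. Conditionally on the past, the change of cell therefore converges in law to $\lfloor\eta_i+\xi_i/\sigma\rfloor$ as $\varepsilon\to0$ and then $M\to\infty$.

Second moments pass to the first limit by Theorem 1(a). They pass to the second because the only unbounded jumps, the marginal ones, have fixed square integrable laws by Theorem 1(c). Letting $\varsigma\to0$ completes the proof. ∎

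We finish with a Dirichlet form argument of the kind used for symmetric Markov chains [Stroock & Zheng, 1997]. Fix a small $\sigma$. By a diagonal argument, it suffices to consider sequences $(\varepsilon,M)$ along which the integral in Lemma 3 tends to zero, with $\varepsilon$ as small as we please in terms of $M$.

Let $\Pi$ denote averaging over cells, and let $\mathcal U_l$ be the unitary operator of the flow on the $l$-th subinterval. The transition operator of one period is
$$\mathcal P=\mathbb E[\Pi\,\mathcal U_1\Pi\cdots\mathcal U_M\Pi],$$
where the expectation is over the offset. Since $a$ and $b$ are even, time reversal makes $\mathcal P$ self-adjoint on $L^2(Q)$. Put $\mathcal E(\Phi,\chi)=\varepsilon^{-1}(\Phi,(1-\mathcal P)\chi)$.

Let $\mathcal O$ be an open rectangle with closure in $Q$. We have $(\Phi,\mathcal P\Phi)\le\mathbb E\|\Pi\Phi\|^2$. On functions supported in $\mathcal O$, the operator $\mathbb E\Pi$ has Fourier multiplier $\prod_{l=1,2}\operatorname{sinc}^2(\sigma\sqrt\varepsilon\zeta_l/2)$. Therefore
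$$\mathcal E(\Phi,\Phi)\ge c_\sigma\int\min(|\zeta|^2,\varepsilon^{-1})\,|\hat\Phi(\zeta)|^2\,d\zeta.\tag{28}$$

Given $\Theta\in L^2(\mathcal O)$, let $\Phi\in L^2(\mathcal O)$ solve
$$(\Phi,\chi)+\mathcal E(\Phi,\chi)=(\Theta,\chi)\qquad\text{for all }\chi\in L^2(\mathcal O).$$
Then $\|\Phi\|$ and $\mathcal E(\Phi,\Phi)$ are bounded. Let $\tilde\Phi$ be the mollification of $\Phi$ at scale $\sqrt\varepsilon$. By (28),
$$\|\Phi-\tilde\Phi\|\le C\sqrt\varepsilon,\qquad\|\nabla^j\tilde\Phi\|\le C_j\varepsilon^{(1-j)/2}\quad(j\ge1).\tag{29}$$
In particular, $\mathcal E(\tilde\Phi,\tilde\Phi)$ is bounded. Along a subsequence, $\tilde\Phi$ converges to some $\Phi_0\in H_0^1(\mathcal O)$, strongly in $L^2$ and weakly in $H^1$.

Take $\chi\in C_c^\infty(\mathcal O)$. Since $\nu_I$ is centred, Lemma 3 gives $\|(1-\mathcal P)\chi\|=o(\sqrt\varepsilon)$ on a neighbourhood of $\overline{\mathcal O}$. Hence $\mathcal E(\Phi-\tilde\Phi,\chi)\to0$. By symmetry,
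$$\mathcal E(\tilde\Phi,\chi)=\frac12\iint\frac{\tilde\Phi(I+\sqrt\varepsilon\xi)-\tilde\Phi(I)}{\sqrt\varepsilon}\cdot\frac{\chi(I+\sqrt\varepsilon\xi)-\chi(I)}{\sqrt\varepsilon}\,\nu_I^{\varepsilon,M}(d\xi)\,dI.$$
Insert a smooth cutoff at $|\xi|\asymp A$. The discarded part is uniformly small for large $A$, by Cauchy–Schwarz, symmetry and Lemma 3.

The remaining integrand is Lipschitz in $\xi$. By (29) and Sobolev's inequality on balls of radius $CA\sqrt\varepsilon$, its Lipschitz constant is bounded in $L^2(dI)$. Lemma 3 therefore lets us replace $\nu_I^{\varepsilon,M}$ by $\nu_I$. With an arbitrarily small error, we may also take $\nu_I$ piecewise constant in $I$. For each $\xi$, the first quotient converges weakly in $L^2$ to $\xi\cdot\nabla\Phi_0$, and the second converges uniformly. Thus
$$\mathcal E(\Phi,\chi)\longrightarrow\int\nabla\Phi_0\cdot D_\sigma\nabla\chi\,dI.$$

This identifies $\Phi_0$. The resolvents of the chain killed outside $\mathcal O$ therefore converge strongly to those of $\operatorname{div}(D_\sigma\nabla)$ with Dirichlet conditions. Strong resolvent convergence implies strong convergence of the $\lfloor t/\varepsilon\rfloor$-th powers to the semigroup [Ethier & Kurtz, 1986, Theorem 1.6.5]. Since $D_\sigma\to D$ uniformly and $D$ is uniformly elliptic on $\mathcal O$, these semigroups converge as $\sigma\to0$ to that of $X$ killed outside $\mathcal O$.

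It follows that finite-dimensional distributions and survival probabilities converge. So do all joint moments of the killed sums
$$\varepsilon\sum_{j\le t/\varepsilon}\mathcal N(I(2\pi j)),\qquad\varepsilon\sum_{j\le t/\varepsilon}\mathcal S(I(2\pi j)).$$
By Section 2.4, killing before a fixed time has small probability when $\mathcal O$ is large. The sums are monotone in $t$, so they converge in law, locally uniformly, to the integrals in (17).

Finally, by Theorem 1(a), the probability that $I$ varies by more than $\varepsilon^{1/30}$ in a period starting in $\mathcal O$ is $O_M(\varepsilon^{77/75})$. With probability tending to one, the counts after (16) therefore hold in all of the $O(1/\varepsilon)$ periods. The limiting collision count is continuous, strictly increasing and unbounded. Inverting it gives (17) and proves Theorem 2. ∎

## 3. Final Remarks

The exponents in (1) have a simple origin. Resonances change the unscaled actions by order $\sqrt V$ in a period, and a period contains of order $V$ collisions. The variance per collision is therefore independent of $V$. Lemma 1 and the estimate (20) show that capture into resonance does not alter this balance. The separatrix, often regarded as the source of the acceleration, contributes nothing at this order.

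The matrix (14), and hence the scaling function, is determined by the frozen ellipse and the driving, with no fitted constant. It is computed from the deterministic jumps (13), and the coarse-graining changes it only by $O(\sigma)$.

Two limitations remain. Theorem 2 gives convergence in law as $V_0\to\infty$. It applies to the average over any fixed number of independent particles, and $F$ is the mean of the limit, but we have not exchanged the limit with the average over an infinite ensemble. Also, the coarse-graining is what makes different crossings independent. Without it we have proved the one-period law and the plateau for $n\ll V_0^{3/2}$, and we leave the fully deterministic law at $n\asymp V_0^2$ open.

## References

Arnold, V. I. [1965] "Conditions for the applicability, and estimate of the error, of an averaging method for systems which pass through states of resonance in the course of their evolution," *Sov. Math. Dokl.* **6**, 331.

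Brin, M. & Freidlin, M. [2000] "On stochastic behavior of perturbed Hamiltonian systems," *Ergod. Th. Dynam. Syst.* **20**, 55.

Chang, S.-J. & Friedberg, R. [1988] "Elliptical billiards and Poncelet's theorem," *J. Math. Phys.* **29**, 1537.

Dettmann, C. P., Fain, V. & Turaev, D. [2018] "Splitting of separatrices, scattering maps, and energy growth for a billiard inside a time-dependent symmetric domain close to an ellipse," *Nonlinearity* **31**, 667.

Dolgopyat, D. [2012] *Repulsion from Resonances*, Mém. Soc. Math. Fr. **128**.

Ethier, S. N. & Kurtz, T. G. [1986] *Markov Processes: Characterization and Convergence* (Wiley).

Fermi, E. [1949] "On the origin of the cosmic radiation," *Phys. Rev.* **75**, 1169.

Fukushima, M., Oshima, Y. & Takeda, M. [2011] *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (de Gruyter).

Gelfreich, V. & Turaev, D. [2008] "Fermi acceleration in non-autonomous billiards," *J. Phys. A* **41**, 212003.

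Itin, A. P. & Neishtadt, A. I. [2003] "Resonant phenomena in slowly perturbed elliptic billiards," *Regul. Chaotic Dyn.* **8**, 59.

Itin, A. P. & Neishtadt, A. I. [2012] "Fermi acceleration in time-dependent rectangular billiards due to multiple passages through resonances," *Chaos* **22**, 026119.

Lenz, F., Diakonos, F. K. & Schmelcher, P. [2008] "Tunable Fermi acceleration in the driven elliptical billiard," *Phys. Rev. Lett.* **100**, 014103.

Lenz, F. *et al.* [2009] "Evolutionary phase space in driven elliptical billiards," *New J. Phys.* **11**, 083035.

Loskutov, A., Ryabov, A. B. & Akinshin, L. G. [2000] "Properties of some chaotic billiards with time-dependent boundaries," *J. Phys. A* **33**, 7973.

Neishtadt, A. I. [2014] "Averaging, passage through resonances, and capture into resonance in two-frequency systems," *Russ. Math. Surv.* **69**, 771.

Neishtadt, A. I. & Okunev, A. [2021] "Averaging and passage through resonances in two-frequency systems near separatrices," arXiv:2108.08540.

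Oliveira, D. F. M. & Robnik, M. [2011] "Scaling invariance in a time-dependent elliptical billiard," arXiv:1103.6223.

Stroock, D. W. & Zheng, W. [1997] "Markov chain approximations to symmetric diffusions," *Ann. Inst. H. Poincaré Probab. Statist.* **33**, 619.
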